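# Spans of special cycles: a proof by descent on the determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Raum proved that the special cycles of codimension $r<5$ on an orthogonal Shimura variety span a finite-dimensional subspace of the Chow group. We give a short proof that works for every $r$ and produces generators of explicitly bounded determinant. It uses Borcherds' theorem on special divisors, the valence formula for $\mathrm{SL}_2(\mathbb Z)$, and Hermite's reduction theory. It uses no Jacobi forms, no Siegel modular forms and no convergence argument.

## 1. Introduction

### 1.1. The theorem

Let $L$ be an even lattice of signature $(n,2)$ with dual $L'$. Put $V=L\otimes\mathbb Q$ and $Q(v)=\frac12(v,v)$. Let
$$\Gamma(L)=\{\gamma\in \mathrm O(V):(\gamma-1)L'\subset L\}$$
be the group of isometries of $L$ acting trivially on $L'/L$, and let $\Gamma\subset\Gamma(L)$ have finite index. Let $D$ be the space of oriented negative planes in $V\otimes\mathbb R$. Then $X=\Gamma\backslash D$ is a quasi-projective variety. If $\Gamma$ preserves the two components of $D$, one may use a single component throughout.

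For $x\in V^r$ write $Q(x)=\frac12\big((x_i,x_j)\big)_{i,j}$. If $Q(x)>0$, let $D_x\subset D$ be the set of planes orthogonal to $x$, and let $\Gamma_x$ be the stabilizer of the tuple $x$. The natural map $j_x:X_x=\Gamma_x\backslash D_x\to X$ is a finite morphism. For a positive definite $T\in\mathrm{Sym}_r(\mathbb Q)$ and $\mu\in(L'/L)^r$, the set
$$\Omega(T,\mu)=\{x\in\mu+L^r: Q(x)=T\}$$
consists of finitely many $\Gamma$-orbits. Kudla's special cycle [Ku] is the descent to $X$ of $\sum_{x\in\Omega(T,\mu)}D_x$. For torsion-free $\Gamma$, its class is
$$Z(T,\mu)=\sum_{x\in\Gamma\backslash\Omega(T,\mu)}j_{x*}[X_x]\in \mathrm{CH}^r(X)_{\mathbb C}.\tag{1}$$
For general $\Gamma$ the usual orbifold multiplicities apply: $Z(T,\mu)$ is the push-forward of the class (1) for a torsion-free normal subgroup of finite index, divided by the degree of the covering. For $r>n$ all these cycles are zero.

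Let $\gamma_r\le r$ denote Hermite's constant.

**Theorem.** *Let $1\le r\le n$ and $B=(n-r+7)/12$. The span of all classes $Z(T,\mu)$ with $T>0$ in $\mathrm{CH}^r(X)_{\mathbb C}$ is finite dimensional. It is spanned by the classes with $T>0$ and*
$$\det T\le(\gamma_rB)^r .$$

The case $r<5$ contains the main theorem of Raum [Ra1, Theorem 4.1].

### 1.2. Earlier results

Borcherds [Bo] proved that the generating series of special divisors is modular, which gives finite dimensionality for $r=1$. The known proofs in higher codimension all start from this statement, and so does ours.

- Zhang [Zh] deduced that the Fourier–Jacobi coefficients of cogenus $r-1$ of Kudla's generating series are Jacobi forms. He proved finite dimensionality for $r=2$.
- Raum [Ra1] reached $r<5$. He combined Zhang's theorem with a theory of vector-valued Jacobi forms of rational matrix index and an estimate for covering radii.
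- Bruinier and Raum [BR] proved that Kudla's series is a Siegel modular form. This gives finite dimensionality for all $r$. Their proof uses Zhang's theorem, slope bounds, the algebraicity and convergence of formal Fourier–Jacobi series of cogenus one, and an induction on the cogenus.
- Pollack [Po1, Po2] gave a more elementary proof of the convergence step in cogenus one, using reduction theory and a quantitative Sturm bound in higher genus. Flores [Fl] studied that step cohomologically. Raum [Ra2] treated the unitary analogue, with dimension bounds obtained by specializing Jacobi forms to torsion points.
- Barros, He and Kiefer [BHK] deduced explicit finite generating sets from the modularity theorem of [BR].

### 1.3. What is new

Finite dimensionality for all $r$ is thus known. What is new here is the direct proof and, to my knowledge, the stated bound, which depends on neither $L$ nor $\Gamma$.

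Write $\det T=s\det M$, where $M$ is the upper left block of $T$ of size $r-1$. The proof has two steps.

1. For fixed $M$, the cycles are the coefficients of $q^s$ in one elliptic modular form. Hence those with $s>B$ are combinations of those with $s\le B$, which have smaller determinant.
2. If $\det T$ is large, Hermite's inequality for $T^{-1}$ gives a basis in which $s>B$.

Raum's induction runs over the diagonal entries of $T$. The last diagonal entry differs from $s$ by a term that he bounds by a covering radius, and his induction closes only when $r(r-1)/16<1$. The determinant is exactly proportional to $s$, so no such estimate is needed and the restriction on $r$ disappears. Compared with the route through [BR] or [Po1, Po2], we need no modular forms of higher genus, no growth estimates and no induction on the genus or cogenus. We do not assume Zhang's theorem.

Several ingredients are borrowed. Writing special cycles as sums of divisors on smaller Shimura varieties is Zhang's idea, and the form $H$ in Section 4 amounts to the vector of theta coefficients of his Jacobi form. Combining a vanishing bound with $\mathrm{GL}_r(\mathbb Z)$-symmetry is the strategy of [Zh, Ra1]. Pollack uses an induction on the determinant to bound Fourier coefficients. Choosing a basis that minimizes $\det M$ is familiar from the coefficient estimates of Böcherer and Kohnen [BK].

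## 2. Quoted results

Write $e(z)=e^{2\pi iz}$ and $q=e(\tau)$. Let $k\in\frac12\mathbb Z$, and let $\rho$ be a finite-dimensional representation of $\mathrm{Mp}_2(\mathbb Z)$ with finite image. A *modular form of weight $k$ and type $\rho$* is a holomorphic function $h=\sum_{s\ge0}c(s)q^s$ on the upper half plane, with values in the space of $\rho$, such that $h|_k\gamma=\rho(\gamma)h$ for all $\gamma$. The exponents $s$ are rational with bounded denominator.

For an even lattice $A$ of signature $(b^+,b^-)$, the Weil representation $\rho_A$ on $\mathbb C[A'/A]$ is given on the standard generators by
$$\rho_A(\mathsf T)\mathfrak e_\xi=e(Q(\xi))\mathfrak e_\xi,\qquad
\rho_A(\mathsf S)\mathfrak e_\xi=\frac{e((b^--b^+)/8)}{\sqrt{|A'/A|}}\sum_{\eta\in A'/A} e(-(\xi,\eta))\mathfrak e_\eta .$$
It has finite image [Bo, §2]. The formulas show that $\rho_{A_1\oplus A_2}=\rho_{A_1}\otimes\rho_{A_2}$.

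We use three published results.

**(A) Borcherds' theorem.** Let $K$ be an even lattice of signature $(m,2)$ with $m\geq1$. Let $Y$ be the variety attached to a torsion-free subgroup of finite index in $\Gamma(K)$, with special divisors $Z_K(s,\nu)$. For every linear form $\lambda$ on $\mathrm{CH}^1(Y)_{\mathbb C}$ there is a constant $c$ such that
$$c\,\mathfrak e_0+\sum_{s>0}\ \sum_{\nu\in K'/K}\lambda(Z_K(s,\nu))\,q^s\mathfrak e_\nu$$
is a modular form of weight $1+m/2$ and type $\rho_K$. This is [Bo, Theorem 4.5], combined with McGraw's rationality theorem [McG] and pulled back to $Y$.

**(B) The valence formula.** A nonzero modular form of weight $w$ for $\mathrm{SL}_2(\mathbb Z)$ vanishes at $\infty$ to order at most $w/12$.

**(C) Hermite's theorems** (see [Ca]). For every positive definite real $r\times r$ matrix $S$ there is a primitive $v\in\mathbb Z^r$ with $v^tSv\le\gamma_r(\det S)^{1/r}$. The positive definite integral $r\times r$ matrices of bounded determinant form finitely many $\mathrm{GL}_r(\mathbb Z)$-classes.

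## 3. Two elementary lemmas

The first lemma is standard.

**Lemma 1.** *Let $A\subset L$ be a sublattice of finite index. Define $\pi:\mathbb C[A'/A]\to\mathbb C[L'/L]$ by $\pi(\mathfrak e_\xi)=\mathfrak e_{\xi+L}$ if $\xi\in L'/A$, and $\pi(\mathfrak e_\xi)=0$ otherwise. Then $\pi\rho_A(\gamma)=\rho_L(\gamma)\pi$ for all $\gamma$.*

*Proof.* This is clear for $\mathsf T$. For $\beta\in L'/L$, the sum $\sum_{\eta\in(\beta+L)/A}e(-(\xi,\eta))$ equals $[L:A]\,e(-(\xi,\beta))$ if $\xi\in L'/A$, and $0$ otherwise. Since $|A'/A|=[L:A]^2|L'/L|$, this proves the claim for $\mathsf S$. ∎

The second lemma is a Sturm bound that makes no assumption on the constant term. It lets us avoid singular matrices $T$.

**Lemma 2.** *Let $h=\sum c(s)q^s$ be a modular form of weight $k>0$ and any type $\rho$. If $c(s)=0$ for $0<s\le(k+2)/6$, then $c(s)=0$ for all $s>0$.*

*Proof.* Let $g$ be a coordinate of $h$. Consider the Rankin–Cohen bracket
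$$R(g)=k\,gg''-(k+1)(g')^2 .$$
It satisfies $R(g|_k\gamma)=R(g)|_{2k+4}\gamma$. To check this, put $J=c\tau+d$ and $G=J^{-k}g(\gamma\tau)$, where $(c,d)$ is the bottom row of $\gamma$, and substitute
$$G'=J^{-k-2}\big(g'-kcJg\big),\qquad G''=J^{-k-4}\big(g''-2(k+1)cJg'+k(k+1)c^2J^2g\big),$$
with $g,g',g''$ evaluated at $\gamma\tau$.

Each $g|_k\gamma$ is a linear combination of coordinates of $h$. Hence its derivatives, and therefore $R(g|_k\gamma)$, vanish at $\infty$ to order greater than $(2k+4)/12$. Let $I$ be the index of $\ker\rho$. Then
$$\prod_{\gamma\in\ker\rho\backslash \mathrm{Mp}_2(\mathbb Z)}R(g)|_{2k+4}\gamma$$
is a modular form for $\mathrm{SL}_2(\mathbb Z)$ of weight $(2k+4)I$ and order greater than $(2k+4)I/12$. It is zero by (B), so $R(g)=0$.

Suppose $g$ is not constant, say $g=b_0+bq^t+\cdots$ with $t>0$ and $b\ne0$. The leading term of $(2\pi it)^{-2}R(g)$ is $kb_0b\,q^t$ if $b_0\neq0$, and $-b^2q^{2t}$ if $b_0=0$. Both contradict $R(g)=0$. ∎

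## 4. Proof of the theorem

Push-forward preserves linear relations, so we may assume that $\Gamma$ is torsion-free. Fix an integer $N\geq1$ with $NL'\subset L$.

Every positive definite $T\in\mathrm{Sym}_r(\mathbb Q)$ can be written uniquely as
$$T=T(M,a,s)=\begin{pmatrix}M&Ma\\ a^tM&a^tMa+s\end{pmatrix},\qquad M>0,\quad a\in\mathbb Q^{r-1},\quad s>0 .$$
For $r=1$ the matrix $M$ is empty and has determinant $1$. We have
$$\det T=s\det M,\qquad (T^{-1})_{rr}=1/s.\tag{2}$$

### 4.1. Lowering $s$

**Proposition.** *Fix $M>0$ and $\alpha\in(L'/L)^{r-1}$. For $s>0$, $a\in\mathbb Q^{r-1}$ and $\beta\in L'/L$, put*
$$z(s,a,\beta)=Z\big(T(M,a,s),(\alpha,\beta)\big).$$
*Every $z(s,a,\beta)$ is a linear combination of classes $z(s',a',\beta')$ with $0<s'\le B$.*

*Proof.* We may assume that $\Omega(M,\alpha)\neq\emptyset$, since otherwise all these classes vanish. Let $\ell$ be a linear form on $\mathrm{CH}^r(X)_{\mathbb C}$ that kills the classes with $s\le B$. We must show that it kills all of them.

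*The smaller Shimura varieties.* For $y\in\Omega(M,\alpha)$, the lattice $K_y=L\cap y^\perp$ is even of signature $(n-r+1,2)$. It is primitive in $L$, so orthogonal projection maps $L'$ onto $K_y'$. If $\gamma\in\mathrm O(V)$ fixes $y$, it follows that $(\gamma-1)L'=(\gamma-1)K_y'\subset y^\perp$. Hence the stabilizer of $y$ in $\Gamma(L)$ is $\Gamma(K_y)$, and $\Gamma_y$ has finite index in it.

We can therefore apply (A) to $X_y$ and $\lambda=\ell\circ j_{y*}$. We obtain a modular form $f_y$ of type $\rho_{K_y}$ and weight $k=(n-r+3)/2$. For $s>0$, its coefficient of $q^s\mathfrak e_\nu$ is $\ell(j_{y*}Z_{K_y}(s,\nu))$.

*The cycles as sums of divisors.* Let $P=N\mathbb Z^{r-1}$ with the quadratic form $a\mapsto a^tMa$. This lattice does not depend on $y$. The map $a\mapsto ya=\sum_i a_iy_i$ embeds it isometrically in $L$. Thus $P$ is even, and we have inclusions of finite index
$$yP\oplus K_y\subset L\subset L'\subset yP'\oplus K_y' .$$

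The elements of $\Omega(T(M,a,s),(\alpha,\beta))$ are exactly the tuples $x=(y,\,ya+u)$ with
$$y\in\Omega(M,\alpha),\qquad u\in y^\perp,\qquad Q(u)=s,\qquad ya+u\in\beta+L .$$
The last condition forces $a\in P'$ and $u\in K_y'$, and it depends only on $a$ modulo $P$ and $u$ modulo $K_y$. In particular $z(s,a,\beta)=0$ for $a\notin P'$.

For such a tuple we have $D_x=(D_y)_u$ and $\Gamma_x=(\Gamma_y)_u$. We sum in (1) over the $\Gamma$-orbits of $y$ and, for each representative $y$, over the $\Gamma_y$-orbits of $u$. For $a\in P'$ this gives
$$z(s,a,\beta)=\sum_{y\in\Gamma\backslash\Omega(M,\alpha)}\ \ \sum_{\substack{\nu\in K_y'/K_y\\ ya+\nu\,\subset\,\beta+L}}j_{y*}Z_{K_y}(s,\nu).\tag{3}$$

*One modular form.* Lemma 1, applied to $yP\oplus K_y\subset L$, gives an equivariant map
$$\pi_y:\mathbb C[P'/P]\otimes\mathbb C[K_y'/K_y]\to\mathbb C[L'/L].$$
Define a function $H$ with values in $\mathrm{Hom}(\mathbb C[P'/P],\mathbb C[L'/L])$ by the finite sum
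$$H(\tau)\,p=\sum_{y\in\Gamma\backslash\Omega(M,\alpha)}\pi_y\big(p\otimes f_y(\tau)\big).$$
Equivariance gives $H|_k\gamma=\rho_L(\gamma)\,H\,\rho_P(\gamma)^{-1}$. So $H$ is a modular form of weight $k$ for a representation with finite image.

By (3), for $s>0$ the coefficient of $q^s$ in $H$ is the matrix with entries $\ell(z(s,a,\beta))$, where $a\in P'/P$ and $\beta\in L'/L$. By assumption it vanishes for $0<s\le B=(k+2)/6$. By Lemma 2 it vanishes for all $s>0$. ∎

### 4.2. Descent on the determinant

For $g\in\mathrm{GL}_r(\mathbb Z)$, the substitution $x\mapsto xg$ changes neither $D_x$ nor $\Gamma_x$. Hence
$$Z(T,\mu)=Z(g^tTg,\mu g).\tag{4}$$
If $Z(T,\mu)\ne0$, then $2NT$ is integral, so $\det(2NT)$ is a positive integer.

Suppose that $Z(T,\mu)\neq0$ and $\det T>(\gamma_rB)^r$. By (C), applied to $T^{-1}$, there is a primitive $v\in\mathbb Z^r$ with
$$v^tT^{-1}v\le\gamma_r(\det T)^{-1/r}<1/B .$$
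Choose $g\in\mathrm{GL}_r(\mathbb Z)$ such that $v$ is the last column of $(g^t)^{-1}$. The last diagonal entry of $(g^tTg)^{-1}$ is then $v^tT^{-1}v$. By (4) and (2), we may therefore assume that $T=T(M,a,s)$ with $s>B$.

The Proposition now writes $Z(T,\mu)$ as a linear combination of classes $Z(T',\mu')$ with $T'>0$ and
$$\det T'\le B\det M<s\det M=\det T .$$
By induction on the integer $\det(2NT)$, every $Z(T,\mu)$ is a linear combination of classes whose matrices have determinant at most $(\gamma_rB)^r$.

By (C), the positive definite $T$ with $2NT$ integral and $\det T\le(\gamma_rB)^r$ form finitely many $\mathrm{GL}_r(\mathbb Z)$-classes. The set $(L'/L)^r$ is finite. So by (4) there are only finitely many such generators. This proves the theorem. ∎
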